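\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Exact Flow Sparsification\\ in Quasi-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact flow sparsifier of a network with $k$ terminals is a small network that routes the same multicommodity demands between the terminals. An exact cut sparsifier only has to preserve the minimum cut of each terminal bipartition. Das, Kumar and Vaz [MFCS 2024] proved that quasi-bipartite networks, in which no two non-terminals are adjacent, have contraction-based exact flow sparsifiers of size $3^{k^3}$ and exact cut sparsifiers of size $2^{k^2}$.

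We give a short, elementary proof of these results, with better bounds: contractions alone yield flow sparsifiers of size $3^{k^2}$ and cut sparsifiers of size $2^{k^2}$. To divide a demand between two stars, we take the division with the least squared error and examine the signs of the error. To bound the number of stars that remain, we count the regions cut out by a set of hyperplanes.
\end{abstract}

\section{Introduction}

Graph sparsification replaces a graph by a smaller one that answers the same questions. In vertex sparsification the questions concern a set of $k$ terminals, and the size of the new graph should depend only on $k$. Cut sparsifiers, introduced in their exact form by Hagerup et al.~\cite{HKNR}, preserve minimum cuts between sets of terminals. Flow sparsifiers, introduced by Leighton and Moitra~\cite{LM}, preserve all multicommodity flows between terminals.

The two notions behave very differently when no error is allowed. Every network has an exact cut sparsifier of size $2^{2^k}$~\cite{HKNR,KhR}, whereas exact flow sparsifiers can require unbounded size already for six terminals~\cite{KM}.

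Quasi-bipartite networks are a natural test case, since they already force exact cut sparsifiers to have size $2^{\Omega(k)}$~\cite{KhR,KrR}. For these networks, Andoni et al.~\cite{AGK} obtained $(1+\varepsilon)$-approximate flow sparsifiers of size $\mathrm{poly}(k/\varepsilon)$, and Goranci and R\"acke~\cite{GR} obtained exact ones of size $O(2^k)$ for unit capacities. Arbitrary capacities were handled by Das, Kumar and Vaz~\cite{DKV}. Their main results (Theorems~3.1 and~3.2 in the arXiv version) give a cut sparsifier of size $2^{k^2}$, a contraction-based cut sparsifier of size $2^{k^3}$, and a contraction-based flow sparsifier of size $3^{k^3}$, all exact.

\paragraph{Our Results.}
We prove that every quasi-bipartite network has:
\begin{enumerate}
\item a contraction-based exact cut sparsifier of size at most $2^{k^2}$ (Theorem~\ref{thm:cut});
\item a contraction-based exact flow sparsifier of size at most $3^{k^2}$ (Theorem~\ref{thm:flow}).
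\end{enumerate}
These statements imply all three bounds of~\cite{DKV} above. Their proofs occupy Sections~\ref{sec:tools} and~\ref{sec:main} and rely on no cited result. Section~\ref{sec:lower}, which these proofs do not use, shows that the order $k^2$ of the exponent is optimal for contractions.

\paragraph{Related Work.}
The proof in~\cite{DKV} is the only earlier proof of the flow result that we know, and we keep its outline. The network is viewed as a union of stars. Two stars are merged if they order the capacities of any two disjoint terminal sets in the same way, and a merge is justified by dividing a demand between the two stars. In particular, the statement of our Lemma~\ref{lem:split} is essentially the core of their Lemma~3.9. What is new is its proof.

For cuts, merging vertices that lie on the same side of every minimum cut goes back to~\cite{HKNR}. Chen and Tan~\cite{CT} bounded the number of resulting classes in quasi-bipartite networks by $2^{O(k^2\log k)}$, using VC-dimension. We use instead the classical count of regions in a hyperplane arrangement, due to Schl\"afli (see Cover~\cite{Cover}). The idea of reading a combinatorial certificate from a minimum-norm point is familiar from Fujishige's work on polymatroids~\cite{Fuj}.

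\paragraph{Techniques.}
The main difficulty is to show that a demand routed through a merged star can be divided between the two original stars. Das et al.\ build the division by an augmenting-path procedure in an auxiliary bipartite digraph. They verify that the procedure maintains the capacity constraints, and analyse a reachable set to show that it cannot get stuck.

We replace the procedure by one extremal choice. After unused capacity is recorded on the diagonal, a demand is a symmetric matrix, to be written as a sum of two matrices with prescribed row sums. We take the decomposition whose row sums have the least squared error. If the error is not zero, then the terminals with positive error and those with negative error form two sets that the stars order differently.

The second step is to count the classes of stars. In~\cite{DKV} this is done by enumerating extreme rays of cones and applying Carath\'eodory's theorem. A direct induction is shorter and saves a factor of $k$ in the exponent. It also makes their separate construction of cut sparsifiers from ``basic stars'' unnecessary.

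\section{Preliminaries}

A \emph{network} $G=(V,E,u)$ is an undirected graph with capacities $u\colon E\to\R_{\ge0}$ and terminals $K=\{1,\dots,k\}\subseteq V$, where $k\ge1$. Its \emph{size} is $|V|$. The vertices outside $K$ are \emph{Steiner} vertices, and $G$ is \emph{quasi-bipartite} if no two of them are adjacent. In that case each Steiner vertex $v$ is the center of a star, described by its \emph{capacity vector} $c_v\in\R^k_{\ge0}$. Here $c_v(i)=u(vi)$, and missing edges have capacity $0$. We write $c(A)=\sum_{i\in A}c(i)$, and $\one$ for the all-ones vector.

\paragraph{Cut sparsifiers.}
For $A\subseteq K$, let $\kappa_G(A)$ be the least capacity of a cut $(X,V\setminus X)$ with $X\cap K=A$. A network $H$ with the same terminals is a \emph{cut sparsifier} of $G$ if $\kappa_H(A)=\kappa_G(A)$ for all $A\subseteq K$.

\paragraph{Flow sparsifiers.}
A \emph{demand} assigns a nonnegative number to each unordered pair of distinct terminals. It is \emph{routable} if one can put nonnegative flow on simple paths so that each pair is joined by a total flow equal to its demand and no edge carries more than its capacity. We call $H$ a \emph{flow sparsifier} of $G$ if the same demands are routable in both. Thus all sparsifiers from now on are exact.

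\paragraph{Contractions.}
A sparsifier is \emph{contraction-based} if it is obtained by partitioning $V$ into parts with at most one terminal each, identifying the vertices of each part, and adding the capacities of parallel edges. In a quasi-bipartite network, contracting a set of Steiner vertices adds their capacity vectors and leaves the network quasi-bipartite.

\subsection{Basic Tools}\label{sec:tools}

For a finite set $\Sigma\subseteq\R^k$, the \emph{$\Sigma$-type} of $x\in\R^k$ is the set $\{s\in\Sigma: s\cdot x>0\}$. The vectors of a given type form a convex set that is closed under addition. The next lemma is standard.

\begin{lemma}\label{lem:count}
If $|\Sigma|=m$, then the vectors of an $n$-dimensional subspace $U\subseteq\R^k$ have at most $(m+1)^n$ different $\Sigma$-types.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$ or $n=0$, there is one type. Otherwise remove some $s$ from $\Sigma$, which leaves at most $m^n$ types in $U$. Putting $s$ back splits such a type in two only if it is shared by vectors $x,x'\in U$ with $s\cdot x>0\ge s\cdot x'$. In that case $U\cap s^\perp$ has dimension $n-1$, and by convexity the type occurs in it. So at most $m^{n-1}$ types split, and $m^n+m^{n-1}\le(m+1)^n$.
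\end{proof}

\section{Sparsifiers for Quasi-Bipartite Graphs}\label{sec:main}

This section proves the two main theorems.

\begin{theorem}\label{thm:cut}
Every quasi-bipartite network with $k$ terminals has a contraction-based cut sparsifier of size at most $2^{k^2}$.
\end{theorem}

\begin{theorem}\label{thm:flow}
Every quasi-bipartite network with $k$ terminals has a contraction-based flow sparsifier of size at most $3^{k^2}$.
\end{theorem}

One construction serves for both. Let
\[
\Sigma_2=\{-1,1\}^k\setminus\{\one,-\one\},\qquad
\Sigma_3=\{-1,0,1\}^k\setminus\{\one,-\one\}.
\]
For $r\in\{2,3\}$, group the Steiner vertices of $G$ by the $\Sigma_r$-type of their capacity vectors, and let $H_r$ be the result of contracting each group. Since $|\Sigma_r|=r^k-2$, Lemma~\ref{lem:count} gives
\[
|V(H_r)|\le k+(r^k-1)^k\le r^{k^2},
\]
where we used $k+x^k\le(x+1)^k$ for $x\ge1$. It remains to show that $H_2$ preserves cuts and $H_3$ preserves flows.

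\subsection{Cut Sparsifiers}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Fix $A\subseteq K$. We may assume $A\ne\emptyset,K$, as otherwise the minimum cut is $0$ in both networks. Each Steiner vertex chooses its side of the cut independently, so
\begin{equation}\label{eq:cut}
\kappa_G(A)=\sum_{i\in A,\ j\in K\setminus A}u(ij)+\sum_{v\notin K}\min\{c_v(A),\,c_v(K\setminus A)\},
\end{equation}
and the same formula holds in $H_2$. Let $s\in\Sigma_2$ be $1$ on $A$ and $-1$ elsewhere. Then $s\cdot c_v=c_v(A)-c_v(K\setminus A)$, so within a group all the minima are attained on the same side. Their sum is therefore the corresponding minimum for the contracted vertex, and $\kappa_{H_2}(A)=\kappa_G(A)$.
\end{proof}

\subsection{Flow Sparsifiers}

The following lemma divides a demand between two stars.

\begin{lemma}\label{lem:split}
Let $a,b\in\R^k_{\ge0}$ have the same $\Sigma_3$-type, and let $D$ be a symmetric nonnegative matrix with $D\one=a+b$. Then $D=P+Q$ for symmetric nonnegative matrices $P,Q$ with $P\one=a$ and $Q\one=b$.
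\end{lemma}

\begin{proof}
The decompositions $D=P+Q$ into symmetric nonnegative matrices form a nonempty compact set. Choose one that minimizes the Euclidean norm of the error
\[
y=a-P\one=Q\one-b.
\]
If $P_{ij}>0$, we can move $\varepsilon(e_ie_j^{\top}+e_je_i^{\top})$ from $P$ to $Q$ for small $\varepsilon>0$, also when $i=j$. This adds $\varepsilon(e_i+e_j)$ to $y$ and changes $\|y\|_2^2$ by $2\varepsilon(y_i+y_j)+O(\varepsilon^2)$. Hence $y_i+y_j\ge0$. In the same way, $Q_{ij}>0$ implies $y_i+y_j\le0$.

Let $s_i=\sgn(y_i)\in\{-1,0,1\}$. As $\sgn$ is odd and nondecreasing, we also have $s_i+s_j\ge0$ when $P_{ij}>0$, and $s_i+s_j\le0$ when $Q_{ij}>0$. By the symmetry of $P$ and $Q$,
\begin{align*}
s\cdot a&=s\cdot(P\one+y)=\tfrac12\sum_{i,j}P_{ij}(s_i+s_j)+\|y\|_1\ \ge\ \|y\|_1,\\
s\cdot b&=s\cdot(Q\one-y)=\tfrac12\sum_{i,j}Q_{ij}(s_i+s_j)-\|y\|_1\ \le\ -\|y\|_1.
\end{align*}
If $y\ne0$, then $s\cdot a>0>s\cdot b$. This is impossible for $s=\pm\one$ because $a,b\ge0$, and for $s\in\Sigma_3$ because $a$ and $b$ have the same type. So $y=0$.
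\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Adding two vectors of the same type preserves that type, so $H_3$ can be built by repeatedly contracting two Steiner vertices of the same type. It suffices to treat one such step. Let $G'$ arise from $G$ by contracting $v$ and $w$, with capacity vectors $a$ and $b$, into a vertex $z$.

A routing in $G$ gives a routing in $G'$: replace $v$ and $w$ by $z$ in every path, and remove any cycle this creates.

Conversely, take a routing in $G'$. Every path through $z$ enters and leaves it at two distinct terminals. For $i\ne j$, let $D_{ij}=D_{ji}$ be the total flow on paths that use both $iz$ and $zj$, and let $D_{ii}$ be the unused capacity of the edge $iz$. Then $D\one=a+b$, so Lemma~\ref{lem:split} provides $D=P+Q$. Whenever $i\ne j$ and $D_{ij}>0$, take each path that uses $iz$ and $zj$, and send a fraction $P_{ij}/D_{ij}$ of its flow through $v$ and the rest through $w$, in place of $z$. The edge $iv$ now carries $\sum_{j\ne i}P_{ij}\le a_i$, the edge $iw$ carries $\sum_{j\ne i}Q_{ij}\le b_i$, and all other loads are unchanged. So the same demand is routable in $G$.
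\end{proof}

\section{A Lower Bound for Contractions}\label{sec:lower}

Chen and Tan~\cite{CT} showed that contraction-based cut sparsifiers of quasi-bipartite networks can require $\Omega(2^k)$ vertices. A better bound follows from a theorem of Zuev~\cite{Zuev}: the number $N_n$ of Boolean threshold functions of $n$ variables satisfies $\log_2N_n=(1-o(1))n^2$. Here a threshold function is a map $\{-1,1\}^n\to\{-1,1\}$ of the form $x\mapsto\sgn(w\cdot(x,1))$ with $w\in\R^{n+1}$. We combine this with the observation, used by Khan and Raghavendra~\cite{KhR}, that a contraction must respect unique minimum cuts.

\begin{proposition}
There are quasi-bipartite networks with $k$ terminals for which every contraction-based cut or flow sparsifier has size at least $2^{(1-o(1))k^2}$.
\end{proposition}

\begin{proof}
Call $w\in\R^k$ \emph{generic} if the function $f_w(s)=\sgn(w\cdot s)$ has no zero on $\{-1,1\}^k$. Each $f_w$ is odd, so generic vectors give exactly $N_{k-1}$ different functions. Negating coordinates of $w$ preserves genericity and only negates the corresponding arguments of $f_w$. Hence nonnegative generic vectors give at least $N_{k-1}/2^k=2^{(1-o(1))k^2}$ different functions. Let $G$ have one star for each of these functions, with a corresponding vector as its capacity vector.

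There are no ties in~\eqref{eq:cut}, so each $A\subseteq K$ has a unique minimum cut. It places $v$ with $A$ exactly when $f_{c_v}(s)=1$, where $s$ is $1$ on $A$ and $-1$ elsewhere. Any two Steiner vertices are thus separated by the unique minimum cut of some $A$, and a contraction that identifies them increases $\kappa(A)$. This proves the bound for cuts. By the max-flow min-cut theorem, $\kappa(A)$ is the largest total routable demand between $A$ and $K\setminus A$. So every flow sparsifier is a cut sparsifier, and the bound holds for flows as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK}
A.~Andoni, A.~Gupta, and R.~Krauthgamer.
Towards $(1+\varepsilon)$-approximate flow sparsifiers.
In \emph{SODA 2014}, pages 279--293.

\bibitem{CT}
Y.~Chen and Z.~Tan.
Cut-preserving vertex sparsifiers for planar and quasi-bipartite graphs.
In \emph{ICALP 2025}, LIPIcs 334, article 53. arXiv:2407.10852.

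\bibitem{Cover}
T.~M. Cover.
Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition.
\emph{IEEE Trans. Electronic Computers}, EC-14(3):326--334, 1965.

\bibitem{DKV}
S.~Das, N.~Kumar, and D.~Vaz.
Nearly-tight bounds for flow sparsifiers in quasi-bipartite graphs.
In \emph{MFCS 2024}, LIPIcs 306, pages 45:1--45:17. arXiv:2407.09433.

\bibitem{Fuj}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector.
\emph{Math. Oper. Res.}, 5(2):186--196, 1980.

\bibitem{GR}
G.~Goranci and H.~R\"acke.
Vertex sparsification in trees.
In \emph{WAOA 2016}, LNCS 10138, pages 103--115.

\bibitem{HKNR}
T.~Hagerup, J.~Katajainen, N.~Nishimura, and P.~Ragde.
Characterizing multiterminal flow networks and computing flows in networks of small treewidth.
\emph{J. Comput. Syst. Sci.}, 57(3):366--375, 1998.

\bibitem{KhR}
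A.~Khan and P.~Raghavendra.
On mimicking networks representing minimum terminal cuts.
\emph{Inf. Process. Lett.}, 114(7):365--371, 2014.

\bibitem{KM}
R.~Krauthgamer and R.~Mosenzon.
Exact flow sparsification requires unbounded size.
In \emph{SODA 2023}, pages 2354--2367.

\bibitem{KrR}
R.~Krauthgamer and I.~Rika.
Mimicking networks and succinct representations of terminal cuts.
In \emph{SODA 2013}, pages 1789--1799.

\bibitem{LM}
F.~T. Leighton and A.~Moitra.
Extensions and limits to vertex sparsification.
In \emph{STOC 2010}, pages 47--56.

\bibitem{Zuev}
Yu.~A. Zuev.
Asymptotics of the logarithm of the number of Boolean threshold functions.
\emph{Dokl. Akad. Nauk SSSR}, 306(3):528--530, 1989.

\end{thebibliography}

\end{document}
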